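\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.41cm]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries\filcenter}{\thesection}{1em}{}
\titleformat{\subsection}{\bfseries}{\thesubsection}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\R}{\mathsf{R}}
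\newcommand{\oS}{\mathsf{S}}
\newcommand{\oC}{\mathsf{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\hh}{\mathfrak{h}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf M\O LLER OPERATORS AND HADAMARD STATES\\[4mm]
FOR FIELDS WITH SEVERAL LIGHT CONES}
\\[8mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the electromagnetic field admits Hadamard states in every
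smooth linear medium with positive energy density and globally hyperbolic
propagation. The medium may be inhomogeneous, time dependent and
birefringent. Conversely, a positive frequency state can exist only if the
energy density is positive. The states are pulled back from a static vacuum
by a M\o ller operator, which is obtained from a convex combination of
constitutive laws. The same construction applies to second order systems of
Bose fields with positive energy. For Fermi fields we show that every
Green-hyperbolic operator whose anticommutator is positive and decomposable
in the sense of Fewster admits Hadamard states. For symmetric hyperbolic
systems this gives a necessary and sufficient condition on the principal
symbol.
\end{abstract}

\tableofcontents

\section{Introduction}

A linear field can be quantized once its equation has advanced and retarded
Green operators \cite{Baer,BG}. The outcome is an algebra of fields, on which
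states still have to be found. Those accepted as physical satisfy the
\textit{Hadamard condition}. In the form given by Radzikowski \cite{Rad}, it
says that only positive frequencies contribute to the wave front set of the
two-point distribution. When all waves follow the null geodesics of one
Lorentzian metric, the existence of such states is well understood. It was
proved for the Klein--Gordon field in \cite{FNW}, and it is known for
normally hyperbolic and Dirac type operators \cite{IS} and for the Maxwell
field \cite{FP,FS,MS}. Recent work deals with further gauge theories and with
boundaries \cite{CS,CMSS,FJR,GMW}.

Many fields have no single light cone. The basic example is light in an
anisotropic medium, whose covariant description is known as \textit{premetric
electrodynamics} \cite{HO}. Its wave covectors are the zeros of the Fresnel
polynomial, a quartic whose sheets may cross or touch in a way that changes
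from point to point. The theory with constant coefficients was quantized in
\cite{PS}. Fewster, Pfeifer and Siemssen \cite{FPS} formulated the Hadamard
condition for a variable constitutive law and derived a quantum energy
inequality for the states which obey it. They constructed such a state for a
translation invariant uniaxial crystal, while for a general medium its
existence is a hypothesis. Static isotropic media are treated in \cite{Stro}.

Fewster \cite{Few} has since extended the Hadamard condition to all
Green-hyperbolic operators with a \textit{decomposable} propagator, see also
\cite{March}. He obtains states for normally hyperbolic, Dirac type and Proca
operators, and shows that the condition is stable under direct sums and
scattering. To our knowledge, existence has remained open both for a general
medium and for a general decomposable operator.
\medskip

In this paper we solve the first problem, and we solve the second one for
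Fermi fields. We work on $\M=\RR\times\Sigma$ and denote by $\cN^\pm$ the set
of wave covectors $k$ with $\pm k(\partial_t)>0$. The propagation is called
\textit{globally hyperbolic} if no wave is faster than light for some
globally hyperbolic metric which has $t$ as a Cauchy temporal function,
\textit{cf.} Setup~\ref{setup}. Our main results are the following.

\begin{theorem}\label{thm:Maxwell}
Consider Maxwell's equations on $\M$, $\dim\Sigma=3$, with a smooth linear
constitutive law whose energy density is a quadratic form $h$ in the fields
$(D,B)$.
\begin{itemize}
\item[(a)] If $h$ is positive definite and the propagation is globally
hyperbolic, then the algebra of the electromagnetic potential has a quasifree
state which is Hadamard as per Definition~\ref{def:Had}. Its two-point
function comes from a positive bidistribution with wave front set in
$\cN^-\times\cN^+$.
\item[(b)] Conversely, suppose that the equations have a positive bisolution
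with canonical equal-time commutators, whose wave front set lies in
$\{k(\partial_t)<0\}\times\{k'(\partial_t)>0\}$. Then $h$ is positive
definite at every point. No hyperbolicity is assumed here.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:wave}
Consider a real second order system on $\M$ which derives from a quadratic
Lagrangian whose energy density is positive definite in the first derivatives
of the field. If the propagation is globally hyperbolic, then the algebra of
Bose fields has a quasifree Hadamard state.
\end{theorem}

\begin{theorem}\label{thm:Fermi}
Let $G$ be the anticommutator function of a linear Fermi field, that is, a
real, symmetric, positive semi-definite bidistribution. Let $\cV^+$ be a
closed conic set of non-zero covectors which is disjoint from
$\cV^-:=-\cV^+$. Then a quasifree state with
$\WF(W)\subset\cV^-\times\cV^+$ exists if and only if $G$ is decomposable:
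\begin{equation}\label{eq:dec}
\WF(G)\subset(\cV^-\times\cV^+)\cup(\cV^+\times\cV^-)\,.
\end{equation}
For a formally skew-adjoint symmetric hyperbolic system, \eqref{eq:dec} holds
if and only if the characteristic set is contained in $\cV^+\cup\cV^-$.
\end{theorem}

\begin{remark}
Nothing is required of the multiplicities of the characteristics, of the
topology of $\Sigma$, or of the growth of the coefficients at infinity beyond
global hyperbolicity. In particular Theorem~\ref{thm:Maxwell} covers biaxial
crystals with variable axes, magneto-electric couplings and moving media. It
provides states to which the energy inequality of \cite{FPS} applies.
\end{remark}

The method for Bose fields is that of Drago, Ginoux and Murro \cite{DGM},
which builds on \cite{FNW,MV}. They join two symmetric hyperbolic systems by
a convex combination in time, and they transport a state for the Dirac field
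along the resulting M\o ller operator. This suits electrodynamics for two
reasons. The system is affine in the inverse of the energy density, so that
every medium can be joined to a static vacuum. Moreover, the Gauss constraint
and the symplectic form do not involve the medium, so that the deformation
respects gauge invariance exactly. The difficulty is that the multiplicities
change along the deformation, and there is no bicharacteristic flow along
which to propagate the Hadamard condition. We use only the gap between
$\cN^+$ and $\cN^-$, and positivity of the energy keeps this gap open.

We proceed as follows. Section~\ref{sec:freq} collects what is needed about
the separation of frequencies. The two classes of Bose systems are introduced
in Section~\ref{sec:media}, and the M\o ller operator is constructed in
Section~\ref{sec:Moller} (\textit{cf.} Theorem~\ref{thm:Moller}).
Theorems~\ref{thm:Maxwell} and~\ref{thm:wave} are proved in
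Sections~\ref{sec:Had} and~\ref{sec:converse}. A general Fermi field comes
with no static model to deform to. In Section~\ref{sec:Fermi} we obtain its
states from a trace inequality instead.

\subsection*{Notation and convention}
\begin{itemize}
\item[-] $\Sigma$ is a connected manifold without boundary,
$\M=\RR\times\Sigma$ and $\Sigma_t=\{t\}\times\Sigma$. Covectors are written
$k=\tau\,dt+\xi$. A \textit{slab} is a set $(t_0,t_1)\times\Sigma$.
\item[-] $g$ is a globally hyperbolic metric on $\M$ with Cauchy temporal
function $t$. It need not be a physical metric, and $\partial_t$ need not be
orthogonal to $\Sigma_t$.
\item[-] Bundles are real, and sections are complexified when needed. $\E'$
is the dual of $\E$ tensored with the densities, a dot denotes the fiber
pairing, and the superscript $t$ denotes the formal transpose.
\item[-] Bidistributions are bilinear and $W^T(f,f'):=W(f',f)$. We call $W$
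\textit{positive} if $W(\bar f,f)\geq0$. Scalar products are antilinear in
the first entry.
\item[-] The Fourier transform is taken with $e^{-ik\cdot x}$. With the
opposite sign, $\cN^-\times\cN^+$ becomes the set $\cN^+\times\cN^-$ of
\cite{Few,FPS}.
\item[-] $\cV^\pm$ are always as in Theorem~\ref{thm:Fermi}.
Pseudodifferential operators are properly supported. For the microlocal
calculus we refer to \cite{Hoer}.
\end{itemize}

\section{M\o ller operators for systems with several light cones}

In this section we compare the solutions in a given medium with those in a
static vacuum. We begin with the facts on symmetric hyperbolic systems which
replace the usual theorem on the propagation of singularities.

\subsection{Symmetric hyperbolic systems}

\begin{definition}
A first order operator $\oS$ on a Euclidean vector bundle over $(\M,g)$ is
\textit{symmetric hyperbolic} if its principal symbol $\sigma_\oS(k)$ is
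symmetric for every $k$, and positive definite for every $k$ in the cone of
timelike covectors containing $dt$. Its \textit{characteristic set} is
$\Char\oS:=\{k\neq0\,|\,\det\sigma_\oS(k)=0\}$.
\end{definition}

We use the following results of \cite[Sections 3--5]{Baer}. The Cauchy
problem for $\oS$ is well-posed for smooth data on $\Sigma_t$, and supports
propagate within the causal cones of $g$. There are retarded and advanced
Green operators $\G^+$ and $\G^-$. They invert $\oS$ on smooth sections, as
well as on distributions, with past compact and future compact support
respectively. We set $\G:=\G^+-\G^-$.

\subsection{Separation of frequencies}\label{sec:freq}

The first lemma and its corollary are close to the propagation of the
Hadamard property in \cite{Few}, but do not presuppose a decomposable
propagator.

\begin{lemma}\label{lem:prop}
Let $\oS$ be symmetric hyperbolic and let $u$ be a distributional section.
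Let $Q$ be a pseudodifferential operator which is microlocally equal to $0$
or to the identity near each point of $\WF(u)$. If $Q\oS u$ is smooth and
$Qu$ is smooth on a slab, then $Qu$ is smooth.
\end{lemma}
\begin{proof}
The commutator $[\oS,Q]$ is microlocally smoothing near $\WF(u)$, so
$\oS Qu$ is smooth. Let $\theta(t)$ pass from $0$ to $1$ inside the slab.
Then $\oS(\theta Qu)$ is smooth and $\theta Qu$ has past compact support.
Hence $\theta Qu=\G^+\oS(\theta Qu)$ is smooth. For $(1-\theta)Qu$ use $\G^-$.
\end{proof}

\begin{corollary}\label{cor:prop}
Let $\oS u=0$ and $\WF(u)\subset\cV^+\cup\cV^-$. If $\WF(u)\subset\cV^+$ over
a slab, then $\WF(u)\subset\cV^+$ over $\M$.
\end{corollary}
\begin{proof}
Take $Q$ microlocally equal to the identity near $\cV^-$ and to $0$ near
$\cV^+$.
\end{proof}

The next lemma says that low frequencies are not converted into high ones.
Its proof is the microlocal energy method for symmetric systems,
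\textit{cf.} \cite{Ivrii}.

\begin{lemma}\label{lem:nozero}
If $\oS$ is symmetric hyperbolic, then
$\WF(\G)\subset\Char\oS\times\Char\oS$. In particular, no point of $\WF(\G)$
has a vanishing component.
\end{lemma}
\begin{proof}
Since $\oS\G=0$ and $\G\oS=0$, a non-zero component is characteristic. The
transposed kernel is, up to sign, the propagator of the symmetric hyperbolic
system $-\oS^t$. It is therefore enough to exclude the points $(x,k;x',0)$
with $k=\tau\,dt+\xi$ characteristic. For these $\xi\neq0$.

Consider families of sections over $\Sigma$, indexed by $\lambda\geq1$, which
are bounded in $L^2$ and supported in a fixed compact set. We say that such a
family has \textit{frequency at most $\epsilon\lambda$} if, after
localization in a fixed atlas, the part of its Fourier transform outside the
ball of radius $\epsilon\lambda$ is $O(\lambda^{-\infty})$ in $L^2$.
Multiplication by a smooth function or a change of chart alters $\epsilon$ by
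a bounded factor. We claim that the same is true of the Cauchy evolution over
a bounded time interval.

By finite propagation speed, a partition of unity and a subdivision of the
interval, it suffices to treat
\[
\partial_tu=Lu\,,\qquad L=\sum\nolimits_jL^j\partial_j+L^0\,,\qquad 0\leq t\leq1\,,
\]
on $\RR^n$, where the $L^j$, $j\geq1$, are symmetric and all derivatives of
the coefficients are bounded. Let $\theta$ be smooth and non-decreasing, with
$\theta=0$ near $[0,1]$ and $\theta=1$ near $[2,\infty)$. Let $a_\theta$ be
the Fourier multiplier $\theta(s)$, where $s=e^{-ct}|\xi|/(\epsilon\lambda)$.
Then
\[
\frac{d}{dt}\|a_\theta u\|^2\leq C\|a_\theta u\|^2
+2\operatorname{Re}\langle u,a_\theta(\partial_ta_\theta+[a_\theta,L])u\rangle\,.
\]
The last operator is semiclassical of order zero with parameter
$\lambda^{-1}$, and it is microsupported in $\supp\theta'$. Its principal
symbol is
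\[
s\,\theta(s)\theta'(s)\Big(-c+\sum\nolimits_{i,j}|\xi|^{-2}\xi_i\xi_j\,\partial_iL^j\Big)\,.
\]
This matrix is non-positive if $c$ is large, independently of $\theta$ and
$\epsilon$. By the sharp G\aa rding inequality, the last term is at most
$C\lambda^{-1}\|a_{\tilde\theta}u\|^2+O(\lambda^{-\infty})$, where
$\tilde\theta$ is a function of the same kind which equals $1$ near
$\supp\theta$. Suppose that $u(0)$ has frequency at most $\epsilon\lambda$.
By Gronwall's lemma, if $\sup_t\|a_\theta u\|=O(\lambda^{-m})$ for all
$\theta$, then the same holds with $m+\frac12$ in place of $m$. Starting from
$m=0$, we find that $u(t)$ has frequency at most $2e^c\epsilon\lambda$. This
proves the claim.

Now let $f$ be a cut-off function near $x'$ times a plane wave whose covector
has length at most $\epsilon\lambda$. By the claim and Duhamel's formula,
$(\G f)(t)$ has frequency at most $C\epsilon\lambda$, uniformly in the plane
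wave and locally uniformly in $t$. If $C\epsilon<|\xi|/2$, then the localized
Fourier transform of $\G f$ is $O(\lambda^{-\infty})$ at $\lambda\tilde k$
for all $\tilde k$ near $k$. Thus $(x,k;x',0)\notin\WF(\G)$.
\end{proof}

Following \cite{SVW}, we shall verify the Hadamard condition on distributions
with values in a Hilbert space.

\begin{lemma}\label{lem:vector}
Let $K$ be a distribution with values in a Hilbert space $\hh$, and let
$W(f,f'):=\langle K\bar f,Kf'\rangle$. Suppose that
$\WF(\langle\zeta,K\rangle)\subset\cV^+$ for every $\zeta\in\hh$. Suppose
also that the wave front set of $W-W^T$, or that of $W+W^T$, has no point
with a vanishing component. Then $\WF(W)\subset\cV^-\times\cV^+$.
\end{lemma}
\begin{proof}
By uniform boundedness, the localized Fourier transforms of $K$ decay rapidly
in norm away from $\cV^+$. The Cauchy--Schwarz inequality then gives
$\WF(W)\subset(\cV^-\cup0)\times(\cV^+\cup0)$, and so
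$\WF(W^T)\subset(\cV^+\cup0)\times(\cV^-\cup0)$. These two sets meet only in
the zero section. Hence $\WF(W)\subset\WF(W\pm W^T)$, and the vanishing
components are excluded.
\end{proof}

\subsection{Media of positive energy}\label{sec:media}

We treat electrodynamics and second order systems together, in Hamiltonian
form. The field $A$ is a time dependent section of a bundle $\E\to\Sigma$,
and its momentum $\pi$ is a section of $\E'$. We fix a first order operator
$\cD\colon\Gamma(\E)\to\Gamma(\F)$ of one of the following two kinds.
\begin{itemize}
\item[(M)] $\dim\Sigma=3$, $\E=T^*\Sigma$, $\F=\Lambda^2T^*\Sigma$ and
$\cD=d$.
\item[(W)] $\E$ is Euclidean with a metric connection $\nabla$,
$\F=(T^*\Sigma\otimes\E)\oplus\E$ and $\cD A=(\nabla A,A)$.
\end{itemize}
Put $\U:=\E'\oplus\F$, so that $\U'=\E\oplus\F'$, and define the formally
skew-symmetric operator
\[
\cJ\colon\Gamma(\U')\to\Gamma(\U)\,,\qquad
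\cJ(v_1,v_2):=(-\cD^tv_2,\cD v_1)\,.
\]
Its principal symbol $\sigma_\cJ(\xi)$ is symmetric and off-diagonal, and it
has constant non-zero rank for $\xi\neq0$. A \textit{medium} is a pair of
smooth symmetric bundle maps $h\colon\U\to\U'$ and $V\colon\E\to\E'$ over
$\M$, with $V=0$ in case (M). Its Hamiltonian density is
$\frac12(u\cdot hu+A\cdot VA)$, where $u=(\pi,B)$ and $B=\cD A$.

In case (M) the usual fields are given by $\pi=-D$ and $hu=(-E,H)$. Thus
$\frac12u\cdot hu=\frac12(E\cdot D+H\cdot B)$ is the energy density. Every
constitutive law which derives from a Lagrangian, and for which $dt$ is not a
wave covector, has this form. Every system as in Theorem~\ref{thm:wave} falls
under case (W) with $h$ positive definite. Indeed, its Hamiltonian is
positive definite in $(\pi,\nabla A)$, and it becomes positive definite in
$(\pi,\nabla A,A)$ after adding a large pointwise multiple of $|A|^2$, which
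is compensated by $V$.

\begin{setup}\label{setup}
We are in case (M) or (W), and the following holds.
\begin{itemize}
\item[(i)] $h$ is positive definite.
\item[(ii)] No element of the set of \textit{wave covectors}
\[
\cN:=\big\{\tau\,dt+\xi\ \big|\ \tau\neq0\,,\
\det\big(\tau h^{-1}-\sigma_\cJ(\xi)\big)=0\big\}
\]
is timelike for $g$.
\end{itemize}
\end{setup}

The set $\cN$ is the zero set of the Fresnel polynomial in case (M), and the
characteristic set of the field equation in case (W). Since $\sigma_\cJ(\xi)$
has constant rank, the non-zero eigenvalues of $\sigma_\cJ(\xi)h$ stay away
from zero when $|\xi|=1$, locally uniformly on $\M$. Therefore
$\cN^\pm:=\cN\cap\{\pm\tau>0\}$ are disjoint closed conic sets of non-zero
covectors, and $\cN^-=-\cN^+$.

Given $A$, we determine $\pi$ from $\partial_tA=(hu)_1$ and write
$u[A]:=(\pi,\cD A)$. The field operator and its first order form are
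\begin{equation}\label{eq:PS}
PA:=\partial_t\pi+\cD^t(hu)_2+VA\,,\qquad
\oS v:=\partial_t(h^{-1}v)-\cJ v+(VA,0)\,.
\end{equation}
In the second formula $A$ stands for the last component of $h^{-1}v$ in case
(W). With these definitions $\oS(hu[A])=(PA,0)$. We regard $\oS$ as acting in
one bundle by means of an auxiliary fiber metric. For case (M), the link
between positive energy and symmetric hyperbolicity is classical, see
\cite{Per}.

\begin{lemma}\label{lem:symhyp}
In the Setup~\ref{setup}, $\oS$ is symmetric hyperbolic on $(\M,g)$ and
$\partial_t$ is timelike.
\end{lemma}
\begin{proof}
We have $\sigma_\oS(k)=\tau h^{-1}-\sigma_\cJ(\xi)$. For $\xi\neq0$ the
largest eigenvalue $\tau_+(\xi)$ of $\sigma_\cJ(\xi)h$ is positive. Let $k$
be in the timelike cone of $dt$. If $\tau\leq\tau_+(\xi)$, then
$k+(\tau_+(\xi)-\tau)dt$ is a timelike element of $\cN$, which is excluded.
Hence $\tau>\tau_+(\xi)$, that is, $\sigma_\oS(k)>0$. Passing to the closure,
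$\tau>0$ for all non-zero $k$ in the closed cone. So $\partial_t$ is
timelike.
\end{proof}

In case (M), $P$ is the Maxwell operator in the temporal gauge. For a general
potential $\bA=\Phi\,dt+A$ we determine $\pi$ from
$\partial_tA-d\Phi=(hu)_1$. The full Maxwell operator is then
\[
\bP\bA:=\big(d^t\pi\,,\ \partial_t\pi+d^t(hu)_2\big)\,,
\]
and its first component is the Gauss constraint. Both $u$ and $\bP\bA$ depend
only on $d_\M\bA$, and $\bP$ is formally self-adjoint. A current $j=(q,f)$ is
\textit{conserved} if $\partial_tq=d^tf$. In case (W) we put $\bA:=A$,
$\bP:=P$ and $j:=f$. We then call every current conserved, and statements
about the Gauss constraint or gauge transformations are to be ignored.

\begin{lemma}\label{lem:char}
In the Setup~\ref{setup}, let $A$ be a distribution with $\bP(0,A)=0$. Then
$\WF(u[A])\subset\cN$.
\end{lemma}
\begin{proof}
Since $\oS(hu)=0$, only the covectors with $\tau=0$ and $\xi\neq0$ have to be
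considered. In case (M), $u$ also satisfies $d^t\pi=0$ and $dB=0$. In case
(W), writing $B=(B_1,A)$, it satisfies $\nabla A=B_1$ and
$d^\nabla B_1=R^\nabla A$, with $R^\nabla$ the curvature. In both cases the
joint kernel of the principal symbols of these constraints is
$\Ran\sigma_\cJ(\xi)$. If $w=\sigma_\cJ(\xi)z$ and $\sigma_\cJ(\xi)hw=0$,
then $w\cdot hw=z\cdot\sigma_\cJ(\xi)hw=0$, and so $w=0$. The evolution
equation and the constraints together thus have an injective symbol at
$\tau=0$. Microlocal elliptic regularity gives the claim.
\end{proof}

\subsection{Green operators and phase space}

We write $\rho_tA:=(A,\pi)|_{\Sigma_t}$ for the Cauchy data, and we set
\[
\varsigma\big((A,\pi),(A',\pi')\big):=\int_\Sigma(A\cdot\pi'-\pi\cdot A')\,.
\]
The \textit{phase space} $\cS$ consists of the real, smooth, compactly
supported data with $d^t\pi=0$, modulo the data $(d\alpha,0)$ with
$\alpha\in C_c^\infty(\Sigma)$. The form $\varsigma$ descends to $\cS$.
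Neither $\cS$ nor $\varsigma$ depends on the medium.

\begin{proposition}\label{prop:Green}
Assume the Setup~\ref{setup}.
\begin{itemize}
\item[(i)] The Cauchy problem for $P$ is well-posed, and $P$ has retarded and
advanced Green operators $G^\pm$ with supports in the causal cones of $g$.
They satisfy $hu[G^\pm f]=\G^\pm(f,0)$.
\item[(ii)] The evolution preserves $\varsigma$. With $G:=G^+-G^-$ we have
\begin{equation}\label{eq:Green}
\int_\M f\cdot Gf'=-\varsigma(\rho_tGf,\rho_tGf')\,.
\end{equation}
\item[(iii)] The map $j=(q,f)\mapsto\rho_tGf$ induces a bijection onto $\cS$
from the real, compactly supported, conserved currents modulo
$\bP\Gamma_c$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Given data $(A^\circ,\pi^\circ)$ at $t_0$, solve $\oS v=(f,0)$ with
$h^{-1}v=(\pi^\circ,\cD A^\circ)$ at $t_0$, and put
$A:=A^\circ+\int_{t_0}^tv_1$. The second component of the equation gives
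$h^{-1}v=u[A]$, and the first one gives $PA=f$. Uniqueness follows from that
for $\oS$. The integration in $t$ respects the causal cones because
$\partial_t$ is timelike.

(ii) By the symmetry of $h$ and $V$,
\[
\int_{\Sigma_t}(PA\cdot A'-A\cdot PA')=-\frac{d}{dt}\,\varsigma(\rho_tA,\rho_tA')\,.
\]
For \eqref{eq:Green}, integrate this identity with $A=G^+f$ and $A'=Gf'$.

(iii) Case (W) is the following argument without constraints and gauge terms.
Let $j$ be conserved. The momenta $\pi^\pm$ of $G^\pm f$ satisfy
$\partial_t(d^t\pi^\pm-q)=0$. Hence $\bP(0,G^\pm f)=j$, and $Gf$ obeys the
Gauss constraint. If $j=\bP(\Phi\,dt+A)$ with a compactly supported
potential, put $\beta:=\int_{-\infty}^t\Phi$. Then $G^+f=A-d\beta$, so $Gf$ is
the static solution $-d\beta|_{t=+\infty}$. Thus the map is well defined.

Let $\theta(t)$ pass from $0$ to $1$ in a bounded interval. If $Gf=d\alpha$,
then $(0,G^+f)-d_\M(\theta\alpha)$ has compact support and is mapped to $j$
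by $\bP$. This proves injectivity. Finally, a solution $A$ with compactly
supported data obeying the constraint equals $Gf$ for
$j=\bP(0,\theta A)$.
\end{proof}

\subsection{The M\o ller operator}\label{sec:Moller}

A Riemannian metric $\gamma$ on $\Sigma$ identifies densities with functions.
It defines the \textit{static vacuum} $(h_\gamma,0)$ by
$u\cdot h_\gamma u=|\pi|_\gamma^2+|B|_\gamma^2$. The corresponding field
operator is $\partial_t^2+\cD^*\cD$.

\begin{theorem}\label{thm:Moller}
Assume the Setup~\ref{setup}. There are a complete metric $\gamma$ and a
medium $(h_\chi,V_\chi)$ which satisfies the Setup~\ref{setup} with the same
$g$, equals $(h_\gamma,0)$ for $|t|\leq1$, and equals $(h,V)$ for $|t|\geq2$.

Let the M\o ller operator $\R$ be the evolution of Cauchy data in this medium
from $t=3$ to $t=0$. Then $\R$ preserves $\varsigma$ and the Gauss
constraint, and it fixes the data $(d\alpha,0)$. In particular it induces an
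automorphism of $(\cS,\varsigma)$.
\end{theorem}
\begin{proof}
Since $\partial_t$ is timelike and $[-2,2]$ is compact, a partition of unity
gives a metric $\gamma$ such that $\partial_t+X$ is timelike whenever
$|X|_\gamma\leq1$ and $|t|\leq2$. Enlarging $\gamma$, we make it complete.
For $|t|\leq2$, a covector in the timelike cone of $dt$ then has
$\tau>|\xi|_\gamma$. The non-zero eigenvalues of $\sigma_\cJ(\xi)h_\gamma$
are $\pm|\xi|_\gamma$. Hence $\tau h_\gamma^{-1}-\sigma_\cJ(\xi)>0$ for these
covectors.

Choose $\chi\in C^\infty(\RR,[0,1])$ with $\chi=0$ on $[-1,1]$ and $\chi=1$
outside $(-2,2)$. We define
\[
h_\chi^{-1}:=\chi\,h^{-1}+(1-\chi)\,h_\gamma^{-1}\,,\qquad V_\chi:=\chi V\,.
\]
Then $h_\chi$ is positive definite. The symbol
$\tau h_\chi^{-1}-\sigma_\cJ(\xi)$ is a convex combination of the symbols of
the two media, so it is positive definite on the timelike cone of $dt$. Thus
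the Setup~\ref{setup} holds and Proposition~\ref{prop:Green} applies. In
every medium $d^t\pi$ is constant in time, and $d\alpha$ is a static solution
with zero momentum. The remaining claims follow.
\end{proof}

\section{The algebraic approach to Bose fields in a medium}

We now quantize the systems of the Setup~\ref{setup} and pull back a state of
the static vacuum along $\R$.

\subsection{The algebra of fields}

\begin{definition}
The \textit{algebra of fields} $\fA$ is the unital $*$-algebra generated by
elements $\hat A(j)$, where $j=(q,f)$ runs over the smooth, compactly
supported, conserved currents. They depend linearly on $j$ and obey
\[
\hat A(j)^*=\hat A(\bar j)\,,\qquad
\hat A(\bP\mathbf{a})=0\quad(\mathbf{a}\in\Gamma_c)\,,\qquad
[\hat A(j),\hat A(j')]=-i\int_\M f\cdot Gf'\,.
\]
\end{definition}

In case (M) the commutator is the usual gauge independent one, because
$(0,G^\pm f)$ are retarded and advanced solutions of $\bP\bA=j$. All
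conserved currents are admitted, so $\fA$ contains the holonomy observables
as well as the field strength. By Proposition~\ref{prop:Green}, $\fA$ is the
algebra of canonical commutation relations over $(\cS,\varsigma)$.
Consequently $\R$ lifts to a $*$-isomorphism from $\fA$ onto the algebra of
the static vacuum.

Let $W$ be a positive bilinear form on conserved currents which vanishes on
$\bP\Gamma_c$, and for which $W-W^T$ is the commutator above. As usual, $W$
is then the two-point function of a quasifree state on $\fA$.

\begin{definition}[\cite{Few,FPS}]\label{def:Had}
A quasifree state on $\fA$ is \textit{Hadamard} if its two-point function is
the restriction to conserved currents of a bidistribution with wave front set
in $\cN^-\times\cN^+$.
\end{definition}

\subsection{Hadamard states}\label{sec:Had}

Let $\gamma$ be as in Theorem~\ref{thm:Moller} and let
$\hh:=L^2(\Sigma,\E\otimes\CC)$. In case (W) we put
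$\Delta:=\nabla^*\nabla+1$ and $\Pi:=1$. In case (M), $\Delta$ is the Hodge
Laplacian on one-forms and $\Pi$ is the orthogonal projection onto
$(dC^\infty_c)^\perp$. Transversal projections are used for the vacuum
Maxwell field in \cite{MS}.

Since $\gamma$ is complete, $\Delta$ is essentially self-adjoint \cite{Cher}.
It commutes with $\Pi$, because $\cos(t\sqrt\Delta)$ preserves $dC_c^\infty$
by finite propagation speed. Moreover $\Pi\cD^*\cD A=\Delta\Pi A$ for
$A\in\Gamma_c(\E)$. We put $\omega:=\sqrt\Delta$ and
$\Lambda:=\max(\omega,1)$. On compactly supported Cauchy data we define
\[
\kappa(A,\pi):=\tfrac1{\sqrt2}\big(\Lambda^{-1/2}\Pi\pi-i\Lambda^{1/2}\Pi A\big)
\in\bigcap\nolimits_m\operatorname{Dom}\Delta^m\,.
\]
The map $\kappa$ vanishes on the data $(d\alpha,0)$. The Gauss constraint
means that $\Pi\pi=\pi$. Hence, for real data $z,z'$ which obey it,
\begin{equation}\label{eq:kappa}
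2\operatorname{Im}\langle\kappa z,\kappa z'\rangle=\varsigma(z,z')\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:Maxwell}(a) and of Theorem~\ref{thm:wave}]
Objects which belong to the medium of Theorem~\ref{thm:Moller} carry the
subscript $\chi$. For all compactly supported currents $j=(q,f)$, conserved
or not, we set
\[
Kj:=\kappa(\R\rho_3Gf)\,,\qquad K_\chi j:=\kappa(\rho_0G_\chi f)\,,\qquad
W(j,j'):=\langle K\bar j,Kj'\rangle\,.
\]

\textit{Step 1: $W$ defines a state.} The maps $K$ and $K_\chi$ are
$\hh$-valued distributions, and $W$ is positive. By
Proposition~\ref{prop:Green}(iii) and Theorem~\ref{thm:Moller} we have
$K\bP=0$ and $K_\chi\bP_\chi=0$. By \eqref{eq:Green} and \eqref{eq:kappa},
the restriction of $W-W^T$ to conserved currents is the commutator of $\fA$.
Thus $W$ defines a quasifree state.

\textit{Step 2: only positive frequencies occur.} Fix $\zeta\in\hh$ and put
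$A_\zeta:=\langle\zeta,K\rangle$ and
$A_{\chi,\zeta}:=\langle\zeta,K_\chi\rangle$. These are potentials in the
temporal gauge which solve the full field equations in the respective media.
They agree for $t>2$, where the two media coincide.

Let $j$ be supported in $|t|<1$. In this slab
\[
\Pi(G_\chi f)(t)=\int\frac{\sin\omega(t-s)}{\omega}\,\Pi f(s)\,ds\,.
\]
Therefore, with $p:=1_{[1,\infty)}(\omega)$,
\begin{equation}\label{eq:static}
pK_\chi j=\int(2\omega)^{-1/2}e^{i\omega s}p\,\Pi f(s)\,ds\,.
\end{equation}
The part $(1-p)K_\chi$ contributes a smooth section to $A_{\chi,\zeta}$, by
elliptic regularity for $\Delta$. So for $|t|<1$ we have
$A_{\chi,\zeta}=e^{i\omega t}\zeta'$ with $\zeta'\in\hh$, up to a smooth
section. For $\theta\in C_c^\infty(\RR)$, the norm of
$\hat\theta(\tau-\omega)\zeta'$ decays rapidly as $\tau\to-\infty$. Hence
$\WF(A_{\chi,\zeta})\subset\{\tau\geq0\}$ over $|t|<1$.

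By Lemma~\ref{lem:char}, the wave front set of $u_\chi[A_{\chi,\zeta}]$ lies
in $\cN_\chi^+\cup\cN^-_\chi$. We have just seen that it lies in $\cN_\chi^+$
over a slab. By Corollary~\ref{cor:prop} for $\oS_\chi$, it lies in
$\cN_\chi^+$ everywhere. Thus $\WF(u[A_\zeta])\subset\cN^+$ over $t>2$.
Lemma~\ref{lem:char} and Corollary~\ref{cor:prop}, now for $\oS$, give
\begin{equation}\label{eq:WFu}
\WF(u[A_\zeta])\subset\cN^+\qquad\text{over }\M\,.
\end{equation}

\textit{Step 3: the two-point distribution of $u$.} Let $W_u$ be obtained by
applying the differential operator $\bA\mapsto u$ to both variables of $W$.
Since $u$ is gauge invariant, smearing it amounts to smearing $\bA$ with a
conserved current. Hence $W_u-W_u^T$ is given by the commutator of $\fA$. By
Proposition~\ref{prop:Green}(i), it arises from $\G$ by composition with
differential operators. Lemmas~\ref{lem:nozero} and~\ref{lem:vector},
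together with \eqref{eq:WFu}, yield
\begin{equation}\label{eq:WFWu}
\WF(W_u)\subset\cN^-\times\cN^+\,.
\end{equation}
In case (W) the field $A$ is a component of $u$, and Theorem~\ref{thm:wave}
is proved.

\textit{Step 4: the choice of gauge.} In case (M) the temporal gauge may have
static singularities, which we now remove. Choose a Riemannian metric on
$\M$, with codifferential $\delta$. Let $Q_0$ and $Q_1$ be parametrices of
its Hodge Laplacians on functions and on one-forms. Then $Q_1d_\M-d_\M Q_0$
is smoothing, and therefore
\[
T:=1-d_\M Q_0\delta=Q_1\delta\,d_\M+Y\,,
\]
where $Y$ is smoothing and properly supported. Put
$W'(j,j'):=W(T^tj,T^tj')$. This bidistribution is positive. It agrees with
$W$ on conserved currents, since $T^tj=j$ for those.

The field strength $d_\M\bA$ is an algebraic function of $u$. So $W'$ is the
sum of four terms. The first is $W_u$ composed on both sides with
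pseudodifferential operators. By \eqref{eq:WFWu} and
\cite[Theorem 8.2.14]{Hoer}, its wave front set lies in $\cN^-\times\cN^+$.
The term with two factors $Y$ is smooth.

For the two mixed terms, let $\zeta=Kj$. Then
$\zeta\in\bigcap_m\operatorname{Dom}\Delta^m$, so $A_{\chi,\zeta}$ is smooth
for $|t|<1$ by \eqref{eq:static}. Two applications of Lemma~\ref{lem:prop}
with $Q=1$ show that $u[A_\zeta]$ is smooth on $\M$. It depends continuously
on $j$ by the closed graph theorem. Since $Y$ has a smooth, properly
supported kernel, the mixed terms are smooth as well. Hence
$\WF(W')\subset\cN^-\times\cN^+$.
\end{proof}

\subsection{Positivity of the energy is necessary}\label{sec:converse}

By \eqref{eq:Green}, the equal-time commutators of $u$ in $\fA$ are
$[u(t,\varphi),u(t,\varphi')]=i\int_\Sigma\varphi\cdot\cJ\varphi'$ for
$\varphi,\varphi'\in\Gamma_c(\U')$. This relation and the equation
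$\partial_tu=\cJ hu$ make sense for any $h$, whether or not Green operators
exist. A bisolution of the equation is smooth in the two time variables, so
it has an equal-time restriction $W_t$. The following proposition is the
precise form of Theorem~\ref{thm:Maxwell}(b). Its proof is a microlocal
version of the Thomas--Reiche--Kuhn sum rule.

\begin{proposition}\label{prop:converse}
In case {\rm(M)}, let $h$ be any smooth symmetric bundle map. Let $W$ be a
positive bidistribution which solves $\partial_tu=\cJ hu$ in both variables.
Suppose that
\[
W_t(\varphi,\varphi')-W_t(\varphi',\varphi)=i\int_\Sigma\varphi\cdot\cJ\varphi'
\qquad\text{and}\qquad
\WF(W)\subset\{\tau<0\}\times\{\tau'>0\}\,.
\]
Then $h$ is positive definite at every point.
\end{proposition}
\begin{proof}
Write $W(\varphi,\varphi')=\langle K\bar\varphi,K\varphi'\rangle$ with $K$ a
Hilbert space valued distribution. For $\varphi\in\Gamma_c(\U')$ over
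$\Sigma$, the function $y_\varphi(t):=K(\delta_t\otimes\varphi)$ is smooth,
and $\partial_ty_\varphi=-y_{h\cJ\varphi}$. We apply the commutation relation
to the pairs $(\bar\varphi,\varphi)$ and $(\bar\varphi,ih\cJ\varphi)$. With
$D_t=-i\partial_t$ this gives
\begin{align}
\|y_\varphi\|^2-\|y_{\bar\varphi}\|^2
&=i\int_\Sigma\bar\varphi\cdot\cJ\varphi\,,\label{eq:sum0}\\
\langle y_\varphi,D_ty_\varphi\rangle+\langle D_ty_{\bar\varphi},y_{\bar\varphi}\rangle
&=\int_\Sigma\cJ\bar\varphi\cdot h\cJ\varphi\,.\label{eq:sum1}
\end{align}

Fix a point of $\M$, a chart around it and a spatial covector $\xi\neq0$. In
the chart, $\sigma:=\sigma_\cJ(\xi)$ is a constant real symmetric matrix. Let
$\varphi=a(x)e^{i\lambda\xi\cdot x}w$ with $w\in\RR^6$. Here $a(x)$ and
$\theta(t)$ are real cut-off functions supported near the point. Since
$\WF(W)$ is closed, there is an $\epsilon>0$ with the following property,
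independently of $w$ and of the cut-offs if their supports are small. For
$y=y_\varphi$ and for $y=y_{\bar\varphi}$,
\[
\|\widehat{\theta y}(\tau)\|=O\big((|\tau|+\lambda)^{-\infty}\big)
\qquad\text{if }\tau\leq\epsilon\lambda\,.
\]
By Plancherel's theorem,
\[
\operatorname{Re}\int\theta^2\langle y,D_ty\rangle\,dt
=\frac1{2\pi}\int\tau\,\|\widehat{\theta y}(\tau)\|^2\,d\tau
\geq\epsilon\lambda\int\theta^2\|y\|^2\,dt-O(\lambda^{-\infty})\,.
\]
We add the two inequalities and use \eqref{eq:sum0} and \eqref{eq:sum1}:
\[
\int_\M\theta^2\,\cJ\bar\varphi\cdot h\cJ\varphi
\geq\epsilon\lambda\,\Big|\int_\M\theta^2\,\bar\varphi\cdot\cJ\varphi\Big|
-O(\lambda^{-\infty})\,.
\]
Divide by $\lambda^2$, let $\lambda\to\infty$, and then shrink the cut-offs.
At the chosen point we obtain
\begin{equation}\label{eq:ineq}
b(w):=\sigma w\cdot h\sigma w\geq\epsilon\,|w\cdot\sigma w|
\qquad\text{for all }w\in\RR^6\,.
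\end{equation}
Suppose that $b(w)=0$ and $\sigma w\neq0$. Choose $w'$ with
$w'\cdot\sigma w\neq0$. Since $b\geq0$, we have $b(w+sw')=s^2b(w')$. The
right-hand side of \eqref{eq:ineq} at $w+sw'$ is
$2\epsilon|s\,w'\cdot\sigma w|+O(s^2)$, which is a contradiction for small
$s$. Thus $h$ is positive definite on
\[
\Ran\sigma_\cJ(\xi)=\{(\pi,B)\,|\,\xi(\pi)=0\,,\ \xi\wedge B=0\}\,.
\]
In three dimensions, every pair $(\pi,B)$ satisfies these two linear
conditions for some $\xi\neq0$. Hence $h$ is positive definite.
\end{proof}

\section{The algebraic approach to Fermi fields}\label{sec:Fermi}

For Fermi fields the anticommutator is itself a scalar product. We show that
this allows one to dispense with the static model.

\subsection{Decomposable anticommutators}

Let $\E$ be a real vector bundle over a manifold $\M$, which in this
subsection is arbitrary. A complex field is regarded as a real one of twice
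the rank. Let $G$ be a real, symmetric, positive bidistribution on
$\Gamma_c(\E)$. The field algebra is generated by elements $\Xi(f)$, linear
in $f$, with
\[
\Xi(f)^*=\Xi(\bar f)\,,\qquad \Xi(f)\Xi(f')+\Xi(f')\Xi(f)=G(f,f')\,,
\]
and with $\Xi(f)=0$ whenever $G(\bar f,f)=0$. For a Green-hyperbolic
operator, $G$ is given by its causal propagator \cite{BG,Few}, and the last
relation contains the field equation. Positivity of $G$ is necessary for the
existence of any state.

Let $\hh$ be the Hilbert space defined by $G(\bar f,f')$. Let $K$ be the
canonical map into $\hh$, and let $\cI$ be the conjugation
$\cI Kf:=K\bar f$. By \cite{Araki}, quasifree states correspond to the
operators $\oC$ on $\hh$ with
\begin{equation}\label{eq:cov}
0\leq\oC\leq1\,,\qquad \oC+\cI\oC\cI=1\,.
\end{equation}
The two-point distribution is $W(f,f')=\langle K\bar f,\oC Kf'\rangle$, and
$W+W^T=G$.

We shall need an estimate from the theory of hypothesis testing. The operator
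$\oC$ in it is the optimal test of Helstrom \cite{Hel}.

\begin{lemma}\label{lem:test}
Let $X,Y\colon\CC^m\to\hh$ be linear, and let
$\oC:=\frac12\big(1+\sgn(XX^*-YY^*)\big)$ with $\sgn0=0$. Then
\[
\Tr(\oC\,YY^*)\leq\sum\nolimits_{\mu,\nu}|(Y^*X)_{\mu\nu}|\,.
\]
\end{lemma}
\begin{proof}
Put $T_+:=XX^*$ and $T_-:=YY^*$. The Powers--St\o rmer inequality \cite{PSt}
states that $\|T_+^{1/2}-T_-^{1/2}\|_2^2\leq\|T_+-T_-\|_1$, for the
Hilbert--Schmidt and trace norms. Hence
\[
\Tr(\oC T_-)+\Tr\big((1-\oC)T_+\big)
=\tfrac12\big(\Tr T_++\Tr T_--\|T_+-T_-\|_1\big)
\leq\Tr\big(T_-^{1/2}T_+^{1/2}\big)\,.
\]
Both terms on the left are non-negative. By the polar decompositions of $X$
and $Y$, the right-hand side is at most $\|Y^*X\|_1$. The trace norm of a
matrix is at most the sum of the moduli of its entries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Fermi}, first part]
Condition \eqref{eq:dec} is necessary because $G=W+W^T$. Assume now that it
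holds. Then $\WF(K)\subset\cV^+\cup\cV^-$, where the wave front set is
defined by means of the norm of $\hh$.

\textit{Step 1: splitting of $K$.} Choose a pseudodifferential operator $Q$
whose transpose is microlocally the identity near $\cV^+$ and $0$ near
$\cV^-$. Let $\bar Qf:=\overline{Q\bar f}$. Replacing $Q$ by
$\frac12(Q+1-\bar Q)$, we may assume that $Q+\bar Q=1$. Then $K=K_++K_-$,
where $K_+:=KQ$ and $K_-:=K\bar Q$. We have $\WF(K_+)\subset\cV^+$ and
$K_-\bar f=\cI K_+f$. Every point of $\WF(G)$ has two non-zero components,
one of which lies in $\cV^-$. Therefore the bidistribution
\begin{equation}\label{eq:smooth}
\langle\cI K_+f,K_+f'\rangle=G(Qf,Qf')
\end{equation}
is smooth. We shall find $\oC$ as in \eqref{eq:cov} such that $\oC^{1/2}K_-$
is smooth.

\textit{Step 2: choice of weights.} Take a countable, locally finite
partition of unity $(\psi_i)$. Each $\psi_i$ is to be supported in the
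interior of a coordinate cube of side $2\pi$, on which $\E$ has a frame
$(\mathbf e_l)$. For $\nu=(i,n,l)$, with $n$ in the integer lattice, put
\[
e_\nu:=\psi_i\,e^{in\cdot x}\,\mathbf e_l\,,\qquad v_\nu:=K_+e_\nu\,,\qquad
r_{\mu\nu}:=\langle\cI v_\mu,v_\nu\rangle\,.
\]
Since \eqref{eq:smooth} is smooth, $r_{\mu\nu}$ decreases rapidly in the two
lattice variables when the two charts are fixed. Enumerate the pairs $(i,N)$,
$N\in\mathbb N$, by an index $a\geq1$. For $a=(i,N)$ let
$w_a(\nu):=(1+|n|)^N$ if $\nu$ belongs to the chart $i$, and $w_a(\nu):=0$
otherwise. Then all the numbers
\[
m_{ab}:=\sum\nolimits_{\mu,\nu}w_a(\mu)\,w_b(\nu)\,|r_{\mu\nu}|
\]
are finite. Choose $\delta_a>0$ such that $\delta_a\leq2^{-a}/N!$ and
$\delta_a\max_{b,b'\leq a}m_{bb'}\leq2^{-a}$. Then
$\delta_a\delta_bm_{ab}\leq2^{-a-b}$. The weights
$c_\nu:=\sum_a\delta_aw_a(\nu)$ are finite. In each chart they grow faster
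than every power of $|n|$, and
\begin{equation}\label{eq:weights}
\sum\nolimits_{\mu,\nu}c_\mu c_\nu|r_{\mu\nu}|\leq1\,.
\end{equation}

\textit{Step 3: the state.} For a finite set $I$ of indices, let
$X,Y\colon\CC^I\to\hh$ send the basis vector with index $\nu$ to $c_\nu v_\nu$
and to $c_\nu\cI v_\nu$ respectively. Let $\oC_I$ be the operator of
Lemma~\ref{lem:test}. Conjugation by $\cI$ exchanges $XX^*$ and $YY^*$, so
$\oC_I$ satisfies \eqref{eq:cov}. By Lemma~\ref{lem:test} and
\eqref{eq:weights},
\[
\sum\nolimits_{\nu\in I}c_\nu^2\,\langle\cI v_\nu,\oC_I\,\cI v_\nu\rangle\leq1\,.
\]
The operators satisfying \eqref{eq:cov} form a compact set in the weak
operator topology. Let $\oC$ be a cluster point of $\oC_I$ as $I$ increases.
Then
\[
\|\oC^{1/2}K_-\bar e_\nu\|=\|\oC^{1/2}\cI v_\nu\|\leq c_\nu^{-1}
\qquad\text{for all }\nu\,.
\]
So the Fourier coefficients of each $\psi_i\,\oC^{1/2}K_-$ decrease rapidly,
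and $\oC^{1/2}K_-$ is smooth. It follows that
$\WF(\oC^{1/2}K)\subset\cV^+$. Since $W+W^T=G$ and \eqref{eq:dec} allows no
vanishing components, Lemma~\ref{lem:vector} applied to $\oC^{1/2}K$ gives
$\WF(W)\subset\cV^-\times\cV^+$.
\end{proof}

\subsection{Symmetric hyperbolic Fermi fields}

Let $\oS$ be a real, formally skew-adjoint, symmetric hyperbolic system on
$(\M,g)$. For every solution $\psi$, Green's formula gives
\begin{equation}\label{eq:FermiGreen}
\int_\M\bar f\cdot\psi=(\G f,\psi)_t
:=\int_{\Sigma_t}\overline{\G f}\cdot\sigma_\oS(dt)\psi\,,
\end{equation}
where the volume form of $\M$ is written as $dt$ times a density on
$\Sigma_t$. Hence $G(f,f'):=\int_\M f\cdot\G f'$ is real, symmetric and
positive, and $\|Kf\|^2=(\G f,\G f)_t$.

\begin{proof}[Proof of Theorem~\ref{thm:Fermi}, second part]
Suppose that $\Char\oS\subset\cV^+\cup\cV^-$. By Lemma~\ref{lem:nozero}, and
since $G$ is real, we only have to show that $\WF(G)$ does not meet
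$\cV^+\times\cV^+$. Choose operators $Q_\pm$ with disjoint microsupports,
microlocally equal to the identity near $\cV^\pm$. Let $f$ be a compactly
supported distribution and let $u:=\G^\pm Q_-f$. Then $\WF(u)$ lies in the
union of $\cV^+$ and the microsupport of $Q_-$. Moreover $Q_+\oS u$ is
smooth, and $u$ vanishes on a slab. By Lemma~\ref{lem:prop}, $Q_+u$ is
smooth. By the closed graph theorem, $Q_+\G Q_-$ has a smooth kernel. This
gives \eqref{eq:dec}.

Conversely, \eqref{eq:dec} implies $\WF(K)\subset\cV^+\cup\cV^-$. So it is
enough to show that $\Char\oS\subset\WF(K)$. Let $k\in\Char\oS$ lie over
$x_0=(t_0,y_0)$, and let $0\neq w\in\ker\sigma_\oS(k)$. In a chart around
$x_0$, with $n=\dim\Sigma$ and a cut-off function $a\neq0$, put
\[
\phi_\lambda(x):=\lambda^{n/4}a\big(\lambda^{1/2}(y-y_0)\big)\,
e^{i\lambda k\cdot(x-x_0)}w\,,\qquad x=(t,y)\,.
\]
For $|t-t_0|\leq\lambda^{-1/2}$, the $L^2(\Sigma_t)$-norm of $\phi_\lambda$
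is of order one, and that of $\oS\phi_\lambda$ is $O(\lambda^{1/2})$. Let
$\psi_\lambda$ be the solution with the same data at $t_0$. By the energy
estimate, $\|\psi_\lambda-\phi_\lambda\|_{L^2(\Sigma_t)}\leq C\epsilon$ for
$|t-t_0|\leq\epsilon\lambda^{-1/2}$, with $C$ independent of $\epsilon\leq1$.

Fix a small $\epsilon$ and a non-zero $\theta\geq0$ in $C_c^\infty(-1,1)$.
Put $f_\lambda:=\theta(\lambda^{1/2}(t-t_0)/\epsilon)\,\phi_\lambda$. Then
$|\int_\M\bar f_\lambda\cdot\psi_\lambda|\geq c\lambda^{-1/2}$ with $c>0$. By
\eqref{eq:FermiGreen}, $\|Kf_\lambda\|\geq c'\lambda^{-1/2}$ with $c'>0$. On
the other hand, $f_\lambda$ is a wave packet concentrated at $(x_0,\lambda k)$.
If $(x_0,-k)$ were not in $\WF(K)$, we would have
$\|Kf_\lambda\|=O(\lambda^{-\infty})$. Since $\Char\oS=-\Char\oS$, the claim
follows.
\end{proof}

\begin{example}
On $\RR\times\RR^3$ consider the Weyl operator with a constant drift $b$,
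namely $\partial_t+b\cdot\nabla+\vec\sigma\cdot\nabla$ with the Pauli
matrices $\vec\sigma$. Its two cones $\tau=-b\cdot\xi\pm|\xi|$ are disjoint
for every $b$. The theorem applies to it and to all its perturbations by
smooth skew-Hermitian potentials, even when $|b|>1$ and the sign of $\tau$
does not separate the cones. By contrast,
$\partial_t+\big(\begin{smallmatrix}0&-\curl\\ \curl&0\end{smallmatrix}\big)$
has the connected sheet $\tau=0$, which is equal to its opposite. As an
unconstrained Fermi field it has no Hadamard state for any choice of
$\cV^+$.
\end{example}

\begin{remark}
For Bose fields other than the electromagnetic one, Theorem~\ref{thm:wave}
gives a sufficient condition only. We have not treated systems whose energy
is positive only on plane waves (the Legendre--Hadamard condition). The proof
of Proposition~\ref{prop:converse} shows that this distinction does not arise
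in electrodynamics. Dispersive or absorbing media and sharp interfaces also
lie outside our hypotheses.
\end{remark}

We end with the explicit form which the criterion for Fermi fields takes in
more than one space dimension.

\begin{corollary}
Let $\oS$ be a real, formally skew-adjoint, symmetric hyperbolic system of
rank $N$, and let $\dim\Sigma\geq2$. Let $\tau_1\leq\dots\leq\tau_N$ be the
roots of $\det\sigma_\oS(\tau\,dt+\xi)=0$. Then Hadamard states exist for
some choice of $\cV^+$ if and only if $N$ is even and
$\tau_{N/2}<\tau_{N/2+1}$ at every point of $\M$ and for every $\xi\neq0$.
\end{corollary}
\begin{proof}
The graph of each $\tau_j$ over $\{\xi\neq0\}$ is connected, and its opposite
is the graph of $\tau_{N+1-j}$. If $\Char\oS\subset\cV^+\cup\cV^-$, then each
graph lies in one of the two sets, and so it is disjoint from its opposite.
This forces the stated condition. Conversely, under that condition we take
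for $\cV^+$ the union of the graphs with $j>N/2$, and we apply
Theorem~\ref{thm:Fermi}.
\end{proof}

\end{document}
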